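# Unconstrained Parameterizations with Concave Likelihood for Covariance Regression and Exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression models for a covariance matrix need a link that turns any value of a linear predictor into a positive definite matrix. The links in use achieve this at the cost of a nonconcave Gaussian log-likelihood, while the parameterizations with a concave log-likelihood are constrained. Whether both properties can be had at once has remained unresolved.

We show that they can. A covariance matrix is parameterized by the traceless part of its inverse and by its log-determinant. These coordinates range over a whole vector space, do not depend on the ordering of the variables, and make the log-likelihood of every observation concave. The construction extends to an unknown mean and to gamma, beta and Dirichlet responses. More generally, we determine exactly which exponential families have such a link. When the convex support contains no line, they are the regular families.

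Two impossibility results describe what must be given up. The mean of a normal response with free variance cannot be a function of a single linear predictor, and a concave covariance link cannot be equivariant under separate rescaling of the variables.

**Keywords:** covariance regression, link function, concave log-likelihood, exponential family, heteroscedasticity, distributional regression.

## 1 Introduction

Logistic and Poisson regression owe much of their reliability to two properties. Every value of the linear predictor defines a distribution, and the log-likelihood is concave in the regression coefficients. The first property permits arbitrary covariate values. The second makes every local maximum global and keeps the fitting problem convex under convex penalties. For a scalar predictor, links with both properties have long been known (Wedderburn 1976).

The situation is different when covariates act on a covariance matrix, or on a mean and a variance together. The natural parameters are then constrained, and removing the constraint is a central problem of covariance modeling (Pourahmadi 2011). Existing approaches fall into two groups.

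The first group removes the constraint and gives up concavity. It includes log-variance and double generalized linear models (Harvey 1976; Smyth 1989; Rigby and Stasinopoulos 2005). For covariance matrices it includes the matrix logarithm (Chiu et al. 1996), log-Cholesky and modified Cholesky factors (Pinheiro and Bates 1996; Pourahmadi 1999), quadratic covariance regression (Hoff and Niu 2012), and the generalized Fisher transformation (Archakov and Hansen 2021).

The second group keeps concavity and accepts constraints. Examples are linear models for the precision matrix (Anderson 1970), the parameterization of Olsen (1978), and heteroscedastic regression in natural parameters (Le et al. 2005). The closest work on covariance regression is that of Barratt and Boyd (2023). They take a Cholesky factor of the precision matrix to be affine in the covariates and obtain a convex problem. To keep its diagonal positive, they confine the covariates to a box and constrain the coefficients. Convexity can also be obtained by replacing the likelihood with another loss (Zwiernik 2025).

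This raises the question of whether an unconstrained parameterization can have a concave likelihood. We have not seen it stated as a formal conjecture, but it is the obstacle that separates the two groups. This work answers it by (i) constructing such a parameterization for the multivariate normal distribution in every dimension, (ii) characterizing the exponential families for which one exists, and (iii) proving that two familiar modeling conventions are incompatible with concavity.

The construction is elementary. A density is normalized by subtracting a multiple of a positive statistic from its logarithm, rather than by subtracting a constant. Normalization along a positive function, and the convexity of the resulting normalizer, are known from deformed exponential families (Vigelis and Cavalcante 2013). Archakov and Hansen (2021) also determine a matrix diagonal implicitly, in their case to enforce unit variances. What is new here is that a suitable normalizing statistic removes all constraints from an ordinary exponential family, together with the characterization and the impossibility results.

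Section 2 treats the bivariate case, where the link has a closed form. Section 3 gives the general construction and its applications, and Section 4 gives the impossibility results. All proofs are in the Appendix.

## 2 Motivating example

Consider a centered bivariate normal response whose covariance matrix depends on a covariate. One strategy is the modified Cholesky model, in which $Y_2$ given $Y_1$ has mean $\phi Y_1$ and a log-linear variance. Suppose that $\phi$ is common to two groups and that the variance is group-specific. Let $Y_1=1$ for all four observations, with $Y_2=-4,-2$ in the first group and $Y_2=2,4$ in the second. Up to a constant, the profile log-likelihood is

$$-\log\{(\phi^2-8)^2+36\},$$

which has two separate global maxima.

Another strategy is to let the precision matrix $\Omega=\Sigma^{-1}$ be affine in the covariate. The log-likelihood is then concave. However, an affine matrix function that is positive definite on the whole real line is constant.

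Instead, for arbitrary $(b_1,b_2,m)\in\mathbb R^3$, put

$$\Omega=\begin{pmatrix}s+b_1&b_2\\ b_2&s-b_1\end{pmatrix},\qquad s=\sqrt{b_1^2+b_2^2+e^{-m}}.$$

Every positive definite matrix arises exactly once, and $\log\det\Sigma=m$. Up to a constant, the log-likelihood of an observation $y$ is

$$-\tfrac12\big\{b_1(y_1^2-y_2^2)+2b_2y_1y_2+m+s\,(y_1^2+y_2^2)\big\}.$$

The function $s$ is the Euclidean norm of $(b_1,b_2,e^{-m/2})$ and is convex. Hence every linear model for $(b_1,b_2,m)$ has a concave log-likelihood and needs no constraints.

## 3 Methods

### 3.1 Exponential families and concave links

Let $\nu$ be a $\sigma$-finite measure on $\mathbb R^k$ that is not concentrated on a hyperplane. Define

$$A(\theta)=\log\int e^{\theta^\top t}\,\nu(dt),\qquad \Theta=\{\theta:A(\theta)<\infty\},\qquad \ell_t(\theta)=\theta^\top t-A(\theta).$$

We assume that the interior $\Theta^\circ$ is nonempty. The family is *regular* if $\Theta$ is open. Let $K$ be the closed convex hull of the support of $\nu$, and let $L=\{v:K+\mathbb Rv=K\}$ be its lineality space.

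We use the following standard facts (Brown 1986, Chapters 1–3). The function $A$ is lower semicontinuous, strictly convex on $\Theta$, and analytic on $\Theta^\circ$. For $\theta\in\Theta^\circ$, the mean $t=\nabla A(\theta)$ lies in $K$, and $\theta$ is the unique maximizer of $\ell_t$.

A *concave link* is a map $g$ from some $\mathbb R^N$ onto $\Theta^\circ$ such that $\beta\mapsto\ell_t(g(\beta))$ is concave for every $t$ in the support of $\nu$. Thus $g$ maps the predictor to the parameter. Since $\ell_t$ is affine in $t$, concavity then holds for all $t\in K$. We assume neither smoothness nor injectivity, and $N$ may exceed $k$.

**Theorem 1.** *Existence of a concave link.*

*A concave link exists if and only if $\Theta$ is open and $\Theta+L^\perp=\mathbb R^k$. In that case it can be chosen to be an analytic diffeomorphism from $\mathbb R^k$ onto $\Theta$. In particular, if $K$ contains no line, a concave link exists if and only if the family is regular.*

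### 3.2 Normalization along a statistic

#### Parameterization

Let $\mathcal A$ be the $(k+1)$-dimensional space of affine functions on $\mathbb R^k$. We call $\delta\in\mathcal A$ a *normalizing statistic* if

1. $\delta\ge0$ on $K$, and $\delta>0$ $\nu$-almost everywhere;
2. for every $a\in\mathcal A$, the function $e^{a-s\delta}$ is $\nu$-integrable for some $s\in\mathbb R$.

Choose a linear complement $H$ of $\mathbb R\delta$ in $\mathcal A$. This $k$-dimensional space will be the parameter space. For $a\in H$, define $s(a)$ by

$$\int\exp\{a(t)-s(a)\delta(t)\}\,\nu(dt)=1,\tag{1}$$

and let $g(a)$ be the slope of the affine function $a-s(a)\delta$.

**Lemma 1.** *The link defined by a normalizing statistic.*

*Suppose that $\Theta$ is open and $\delta$ is a normalizing statistic. Then (1) has a unique solution for every $a\in H$, and $s$ is analytic and strictly convex. The map $g$ is an analytic diffeomorphism from $H$ onto $\Theta$, and*

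$$\ell_t(g(a))=a(t)-s(a)\,\delta(t).\tag{2}$$

*In particular, $g$ is a concave link.*

The constant $\delta=1$ is a normalizing statistic exactly when $\Theta=\mathbb R^k$, and it gives the canonical link. A statistic that grows in the tails can normalize functions $a$ that no constant can normalize. This is how the constraints disappear.

#### Likelihood construction

For observations $(x_i,T_i)\in\mathbb R^p\times K$, $i=1,\dots,n$, let $a_i=\Gamma x_i$, where $\Gamma:\mathbb R^p\to H$ is an arbitrary linear map. By (2), the log-likelihood is

$$\mathcal L(\Gamma)=\sum_{i=1}^n\big\{a_i(T_i)-s(a_i)\,\delta(T_i)\big\}.\tag{3}$$

**Lemma 2.** *Uniqueness and existence of the maximum likelihood estimate.*

*In the setting of Lemma 1, suppose that the $x_i$ span $\mathbb R^p$ and that $\delta(T_i)>0$ for all $i$. Then $\mathcal L$ is strictly concave. It has no maximizer if and only if there are $\Gamma\ne0$ and $c_1,\dots,c_n\in\mathbb R$ such that, for every $i$, the function $\Gamma x_i-c_i\delta$ is nonpositive on $K$ and vanishes at $T_i$.*

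This condition plays the role of separation in logistic regression.

### 3.3 Specific model applications

#### Normal outcomes

Let $Y\sim\mathcal N_d(\mu,\Sigma)$, with sufficient statistic $(y,yy^\top)$ and reference measure $(2\pi)^{-d/2}dy$. The affine functions of this statistic are

$$a(y)=\eta^\top y-\tfrac12y^\top By-\tfrac12m,$$

with $B$ symmetric. The statistic $\delta(y)=\|y\|^2/2$ is normalizing, because $B+sI$ is positive definite for large $s$. We take $H=\{\operatorname{tr}B=0\}$. Evaluating the Gaussian integral in (1) gives the following result.

**Theorem 2.** *A concave link for the multivariate normal distribution.*

*For every $\eta\in\mathbb R^d$, every symmetric traceless $B$ and every $m\in\mathbb R$, there is a unique $s>-\lambda_{\min}(B)$ with*

$$\eta^\top(B+sI)^{-1}\eta-\log\det(B+sI)=m.\tag{4}$$

*Setting $\Sigma=(B+sI)^{-1}$ and $\mu=\Sigma\eta$ defines an analytic diffeomorphism onto the set of all means and positive definite covariance matrices. For every $y$, the log-likelihood*

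$$\eta^\top y-\tfrac12\big\{y^\top By+m+s(\eta,B,m)\,\|y\|^2\big\}$$

*is concave in $(\eta,B,m)$, and it is strictly concave if $y\ne0$. The same statements hold for centered normal distributions, with $\eta=0$.*

Evaluating the link takes one eigendecomposition of $B$ and the solution of the monotone scalar equation (4). For $d=1$ and $\eta=0$ it is the usual log link. For $d=1$ with unknown mean it is

$$\sigma^2=\exp\{m-W(\eta^2e^m)\},\qquad \mu=\eta\sigma^2,$$

where $W$ is the Lambert function.

In the next statement, $k=d(d+1)/2$ for centered responses and $k=d(d+3)/2$ otherwise.

**Lemma 3.** *Almost sure existence for normal outcomes.*

*Consider the regression model (3) with the link of Theorem 2. Suppose that any $p$ of the $x_i$ are linearly independent and that $n\ge(k+1)p-1$. If $(Y_1,\dots,Y_n)$ has any Lebesgue density, then almost surely $\mathcal L$ has exactly one stationary point, and this point is its global maximum.*

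#### Summary of parameter interpretation

**Conditional independence.** The off-diagonal entries of $B$ are those of the precision matrix. A graphical model is therefore a coordinate subspace, and covariate-dependent graphical models with convex penalties give convex fitting problems.

**Overall dispersion.** For centered responses, $m=\log\det\Sigma$. Its regression coefficients are multiplicative effects on the generalized variance. With an unknown mean, $m=\mu^\top\Sigma^{-1}\mu+\log\det\Sigma$.

**Invariance.** Replacing $Y$ by $cQY$, with $c>0$ and $Q$ orthogonal, replaces $(\eta,B,m)$ by

$$(c^{-1}Q\eta,\;c^{-2}QBQ^\top,\;m+2d\log c).$$

This map is affine. A regression model with an intercept is therefore unchanged by reordering or rotating the variables, and by a common change of units.

#### Other outcomes

For the gamma distribution with shape $\alpha$ and rate $\lambda$, take $\delta=y-\log y$. It shifts $\alpha$ and $\lambda$ by the same amount, and the resulting free coordinates are

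$$\alpha-\lambda\qquad\text{and}\qquad\log\Gamma(\alpha)-\alpha\log\lambda,$$

where $\Gamma$ is here the gamma function.

For the Dirichlet distribution with parameter $\alpha\in(0,\infty)^k$, take $\delta=-\sum_j\log y_j$. The free coordinates are the differences $\alpha_j-\alpha_k$ and the logarithm of the multivariate beta function. The case $k=2$ gives beta regression with varying precision and a concave log-likelihood.

Both conditions of Theorem 1 can fail. The two-parameter inverse Gaussian family is not regular and has no concave link. The family generated by the hyperbolic secant density is regular, but $K=\mathbb R$ and $\Theta$ is a bounded interval, so it has none either.

## 4 Limits of concave parameterizations

In Theorem 2, the mean is not itself a coordinate, and the variables are treated as having common units. Neither feature is an artifact of the construction.

**Theorem 3.** *The mean cannot depend on a single linear predictor.*

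*Let $U\subset\mathbb R^N$ be open and convex, and consider the model $\mathcal N(\mu(\beta),\sigma^2(\beta))$, $\beta\in U$. Suppose that $\mu(\beta)=h(\beta_1)$, and that $h$ and $\sigma^2>0$ are twice continuously differentiable. If the log-likelihood of every $y\in\mathbb R$ is concave on $U$, then $\nabla\mu$ and $\nabla\sigma^2$ are linearly dependent at every point of $U$.*

Thus no choice of smooth links gives a normal double generalized linear model a concave log-likelihood for all data. This remains true if the predictors are constrained, or if the variance is allowed to depend on the predictor of the mean.

We call a bijective link for centered normal distributions *equivariant under rescaling* if, for every invertible diagonal matrix $D$, the map $\Sigma\mapsto D\Sigma D$ is affine in the coordinates of the link. Unconstrained links with this property exist. For $d=2$, the two log-variances together with Fisher's transformation of the correlation are an example.

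**Theorem 4.** *A concave link must depend on the relative units.*

*Let $d\ge2$. No $C^2$ diffeomorphism from $\mathbb R^{d(d+1)/2}$ onto the positive definite matrices is both a concave link for the centered normal family and equivariant under rescaling.*

## 5 Discussion

We have shown that covariance regression can be unconstrained and have a concave likelihood, and we have identified all exponential families with this property. The link is obtained from one scalar equation. It yields a unique maximum likelihood estimate whenever one exists, and in the normal case existence is almost sure once the sample size modestly exceeds the number of coefficients.

An advantage over Cholesky-based models is that the link does not depend on an ordering of the variables and keeps conditional independence restrictions linear. An advantage over constrained convex models is that the fitted model is defined at every covariate value.

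There are also limitations. A linear model in the new coordinates is a different model from a linear model in the old ones, so existing nonconcave models are not made concave. Coefficients do not act directly on the mean, and the fit depends on the origin and the relative units of the responses. Theorem 3 shows that the first of these is unavoidable, and Theorem 4 shows the same for the dependence on units.

Marginal variances cannot be held fixed either. For a bivariate normal distribution with unit variances, the log-likelihood at $y=0$ is $-\frac12\log(1-\rho^2)$. It is smaller at $\rho=0$ than at $\rho=\pm\frac12$, so no continuous parameterization over a convex set makes it concave.

Our results are theoretical. How well these models fit data, and how the normalizing statistic should be chosen in applications, remain to be studied.

## Appendix A: Proofs for Section 3

### Proof of Lemma 1

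Fix $a\in H$ and put $F(s)=\int e^{a-s\delta}\,d\nu$. The set on which $F$ is finite is nonempty by condition 2. It is closed under increasing $s$ because $\delta\ge0$, and it is open because $\Theta$ is open. It is therefore an interval $(s_0,\infty)$ with $s_0\ge-\infty$.

On this interval $F$ is continuous and strictly decreasing. Dominated convergence gives $F(s)\to0$ as $s\to\infty$. Monotone convergence gives $F(s)\to\infty$ as $s\downarrow s_0$: if $s_0$ is finite the limit is $F(s_0)=\infty$, and otherwise the integrand tends to infinity almost everywhere. Hence (1) has a unique solution. The integral is analytic in $(a,s)$ and $F'<0$, so $s$ is analytic by the implicit function theorem.

An affine function whose exponential integrates to one equals $t\mapsto\ell_t(\theta)$, where $\theta$ is its slope. This proves (2). Conversely, for $\theta\in\Theta$, the function $t\mapsto\ell_t(\theta)$ can be written uniquely as $a-s\delta$ with $a\in H$. Then $s=s(a)$ and $g(a)=\theta$. This $a$ is a linear function of $(\theta,A(\theta))$, so $g$ has an analytic inverse.

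For strict convexity, take $a_0\ne a_1$ in $H$ and put $f_j=a_j-s(a_j)\delta$. These functions are distinct, and both exponentials integrate to one, so $f_0-f_1$ is not constant. Since $\nu$ is not concentrated on a hyperplane, it is not constant almost everywhere. For $0<\lambda<1$, Hölder's inequality therefore gives

$$\int e^{(1-\lambda)f_0+\lambda f_1}\,d\nu<1.$$

Because $F$ is decreasing, this means that

$$(1-\lambda)s(a_0)+\lambda s(a_1)>s\big((1-\lambda)a_0+\lambda a_1\big).$$

Concavity of (2) follows from $\delta(t)\ge0$. ∎

Theorem 2 is Lemma 1 applied to the normal family and to the centered normal family, both of which are regular.

### Proof of Theorem 1

**Sufficiency.** By Lemma 1, it is enough to find a normalizing statistic. Consider the convex cone

$$\mathcal C=\Big\{e\in\mathbb R^k:\inf_{t\in K}e^\top t>-\infty\Big\}.$$

The set $K$ is the intersection of the closed half-spaces that contain it. Hence $K$ is invariant under $\mathbb Rv$ if and only if $v\perp\mathcal C$. It follows that $\mathcal C$ spans $L^\perp$.

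Choose $e$ in the relative interior of $\mathcal C$ and put

$$\delta(t)=1+e^\top t-\inf_{u\in K}e^\top u.$$

Condition 1 holds. For condition 2, write the slope of $a$ as $\theta_0+w$, with $\theta_0\in\Theta$ and $w\in L^\perp$. For large $s$ we have $se-w\in\mathcal C$. Then $a(t)-s\delta(t)\le\theta_0^\top t+\text{const}$ on $K$, so $e^{a-s\delta}$ is integrable.

**Necessity.** Let $g:\mathbb R^N\to\Theta^\circ$ be a concave link. Finite concave functions are continuous, so $(t-t')^\top g$ is continuous for all $t,t'\in K$. These differences span $\mathbb R^k$, and hence $g$ is continuous.

For $v\in L$ and $t\in K$, the function $\ell_t\circ g+r\,v^\top g$ is concave for every $r\in\mathbb R$. Dividing by $|r|$ and letting $r\to\pm\infty$ shows that $v^\top g$ is affine. The projection of $\Theta^\circ$ onto $L$ is therefore an affine subspace. It is also nonempty and open in $L$, so it equals $L$. This proves $\Theta+L^\perp=\mathbb R^k$.

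Suppose now that there is a point $\theta^*\in\Theta\setminus\Theta^\circ$. Fix $\theta_0\in\Theta^\circ$ and put $t_0=\nabla A(\theta_0)$. The function $\ell_{t_0}$ is upper semicontinuous and concave, with a unique maximizer. Its superlevel sets are therefore bounded (Rockafellar 1970, Corollary 8.7.1). Define the closed convex set

$$S=\{\beta:\ell_{t_0}(g(\beta))\ge\ell_{t_0}(\theta^*)\}.$$

The points $\theta_j=\theta^*+(\theta_0-\theta^*)/j$ lie in $\Theta^\circ$. By concavity of $\ell_{t_0}$, their preimages under $g$ lie in $S$.

Let $v$ be a recession direction of $S$. Then $\ell_{t_0}\circ g$ is nondecreasing along every line in direction $v$ (Rockafellar 1970, Theorems 8.6 and 8.7). Fix any $\beta$. The points $g(\beta+rv)$, $r\ge0$, lie in a superlevel set of $\ell_{t_0}$ and are bounded. With $t=\nabla A(g(\beta))$, the concave function

$$r\mapsto\ell_t(g(\beta+rv))=\ell_{t_0}(g(\beta+rv))+(t-t_0)^\top g(\beta+rv)$$

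is thus bounded below on $[0,\infty)$, and hence nondecreasing. Since $g(\beta)$ is the unique maximizer of $\ell_t$, we obtain $g(\beta+rv)=g(\beta)$ for $r\ge0$. As $\beta$ was arbitrary, the same holds for all $r\in\mathbb R$.

The recession cone of $S$ is therefore a linear subspace $V$, and $g$ is invariant under $V$. The set $S\cap V^\perp$ has no recession direction, so it is compact. It contains a preimage of each $\theta_j$. Along a subsequence these preimages converge to some $\beta$, and continuity gives $g(\beta)=\theta^*$. This contradicts $\theta^*\notin\Theta^\circ$, so $\Theta$ is open. ∎

### Proof of Lemma 2

Distinct maps $\Gamma$ differ at some $x_i$. Strict concavity thus follows from the strict convexity of $s$ and from $\delta(T_i)>0$.

Suppose that $\Gamma\neq0$ and $c_1,\dots,c_n$ are as in the lemma, and write $a_i=\Gamma x_i$. For any $\Gamma_0$, put $b_i=\Gamma_0x_i$. For $r\ge0$,

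$$\int\exp\{b_i-s(b_i)\delta+r(a_i-c_i\delta)\}\,d\nu\le1,$$

so $s(b_i+ra_i)\le s(b_i)+rc_i$. Since $a_i(T_i)=c_i\delta(T_i)$, this gives $\mathcal L(\Gamma_0+r\Gamma)\ge\mathcal L(\Gamma_0)$. By strict concavity, no $\Gamma_0$ is a maximizer.

Conversely, suppose that $\mathcal L$ has no maximizer. Its superlevel sets are then unbounded, so there is $\Gamma\ne0$ for which $\mathcal L(r\Gamma)$ is nondecreasing in $r$. Put $a_i=\Gamma x_i$. By convexity, the limits

$$c_i=\lim_{r\to\infty}s(ra_i)/r\in(-\infty,\infty]$$

exist, and

$$0\le\lim_{r\to\infty}\frac{\mathcal L(r\Gamma)}r=\sum_i\{a_i(T_i)-c_i\delta(T_i)\}.\tag{5}$$

Hence every $c_i$ is finite.

On the set where $a_i-c_i\delta>0$, the function $\exp\{ra_i-s(ra_i)\delta\}$ tends to infinity. Its integral is always one, so this set is $\nu$-null by Fatou's lemma. Because $a_i-c_i\delta$ is affine, it is nonpositive on $K$. Each term in (5) is therefore nonpositive, and so each is zero. ∎

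### Proof of Lemma 3

Almost surely every $Y_i$ is nonzero, so Lemma 2 applies. Let $Z$ be the set of $(\Gamma,y_1,\dots,y_n)$ with $\|\Gamma\|=1$ and all $y_i\ne0$ for which constants $c_i$ as in Lemma 2 exist. This set is semialgebraic.

Fix $\Gamma$ and put $a_i=\Gamma x_i$. By the assumption on the design, $a_i\ne0$ for at least $n-p+1$ indices. Since $\delta(y_i)>0$, the constant $c_i$ must be the least $c$ for which $a_i-c\delta\le0$ on $K$. It is therefore determined by $\Gamma$.

If $a_i\ne0$, then $a_i-c_i\delta$ is a nonzero polynomial in $y$, because $\delta\notin H$. The point $y_i$ lies in its zero set, which has dimension at most $d-1$. Thus each fiber of $Z$ over $\Gamma$ has dimension at most $nd-(n-p+1)$.

The dimension of a semialgebraic set is at most that of its base plus the largest fiber dimension, and projections do not increase dimension (Bochnak et al. 1998, Chapters 2 and 9). The projection of $Z$ onto the data therefore has dimension at most

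$$(kp-1)+nd-(n-p+1)<nd.$$

It is a Lebesgue null set. Outside this set, $\mathcal L$ is strictly concave and attains its maximum. ∎

## Appendix B: Proofs for Section 4

### Proof of Theorem 3

Put $\tau=\sigma^{-2}$ and $z=y-\mu$. By assumption, $f=\tau z^2-\log\tau$ is convex for every $y$. Let primes denote derivatives along a line with direction $u$. Then

$$f''=\tau''\Big(z^2-\frac1\tau\Big)-(4\tau'\mu'+2\tau\mu'')z+2\tau\mu'^2+\Big(\frac{\tau'}\tau\Big)^2.$$

At a given point, choose $y$ so that $z=\pm\tau^{-1/2}$. With $a=\sqrt\tau\,\mu'$ and $r=\tau'/\tau$, the two resulting inequalities combine to

$$2a^2+r^2\ge|4ra+2\sqrt\tau\,\mu''|.\tag{6}$$

If $\nabla\mu$ and $\nabla\tau$ are linearly independent at this point, there are two directions $u$ with $a=1$, one having $r=2$ and the other $r=-2$. Since $\mu'=h'(\beta_1)u_1$, they have the same first coordinate. They therefore give the same value $c$ of $2\sqrt\tau\,\mu''=2\sqrt\tau\,h''(\beta_1)u_1^2$. Now (6) requires both $|c+8|\le6$ and $|c-8|\le6$, which is impossible. ∎

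### Proof of Theorem 4

Suppose that such a link exists, and write $\Omega(\beta)$ for the precision matrix. The function $y^\top\Omega y-\log\det\Omega$ is convex in $\beta$ for every $y$. Taking $y=0$, and then letting the scale of $y$ tend to infinity, we obtain

$$\log\det\Omega\text{ is concave},\qquad y^\top\Omega y\text{ is convex for every }y.\tag{7}$$

For invertible diagonal $D$, let $\Phi_D$ be the affine map with $\Omega(\Phi_D\beta)=D\Omega(\beta)D$. These maps commute. For $v\in\mathbb R^d$, put $D_v=\operatorname{diag}(e^{v_i/2})$ and $\Phi_v=\Phi_{D_v}$.

Translate the coordinates so that $\Omega(0)=I$. Sign changes of the variables then act linearly. Their common fixed space $V_0$ has dimension $d$ and corresponds to the diagonal matrices. The sign changes with $D_{11}=D_{22}$ have a common fixed space $V\supset V_0$ of dimension $d+1$. It corresponds to the matrices whose off-diagonal entries vanish outside positions $(1,2)$ and $(2,1)$. Every $\Phi_D$ preserves $V_0$ and $V$.

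**Step 1: The link is logarithmic on $V_0$.** We use the correspondence between commutative affine actions and commutative algebras that underlies the theory of simply transitive affine groups (see Auslander 1977).

Choose linear coordinates $b\in\mathbb R^d$ on $V_0$ in which $b\mapsto(\log\Omega_{ii}(b))_i$ has the identity as its derivative at zero. The flow $r\mapsto\Phi_{rv}$ is generated by an affine vector field

$$X_v(b)=v+v\circ b,$$

where $\circ$ is bilinear. These fields commute, which means that $v\circ b=b\circ v$ and $u\circ(v\circ b)=v\circ(u\circ b)$. The product is therefore commutative and associative.

Since $\Phi_v(0)=v+\frac12v\circ v+O(\|v\|^3)$ and $\Omega(\Phi_v(0))=\operatorname{diag}(e^{v_i})$, we have

$$\log\Omega_{ii}(b)=b_i-\tfrac12(b\circ b)_i+O(\|b\|^3).$$

Evaluating (7) at zero gives, for all $b$,

$$(b\circ b)_i\le b_i^2\quad(i=1,\dots,d),\qquad\sum_i(b\circ b)_i\ge0.\tag{8}$$

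If $v\circ v=v$, then $X_v(-v)=0$, so the flow $\Phi_{rv}$ fixes a point. This flow multiplies $\Omega_{ii}$ by $e^{rv_i}$, so $v=0$. A finite-dimensional commutative associative algebra without a nonzero idempotent is nilpotent.

Suppose that the product is not identically zero. Let $q\ge2$ be the largest integer for which the span $M$ of all $q$-fold products is nonzero. Every $z\in M$ satisfies $z\circ b=0$ for all $b$. Let $J$ be the set of indices $i$ with $z_i\ne0$ for some $z\in M$.

Adding a multiple of such a $z$ to $b$ leaves $b\circ b$ unchanged, and the multiple can be chosen to make $b_i=0$. By (8), the form $(b\circ b)_i$ is thus negative semidefinite for every $i\in J$. We distinguish two cases.

- If $q=2$, then $b\circ b\in M$. All its coordinates are nonpositive, and their sum is nonnegative by (8). So $b\circ b=0$ for every $b$, and the product vanishes.
- If $q\ge3$, every $(q-1)$-fold product $c$ satisfies $c\circ c=0$. By the Cauchy–Schwarz inequality, $(b\circ c)_i=0$ for all $b$ and all $i\in J$. Since $b\circ c\in M$, its other coordinates vanish as well. So $M=0$.

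Both cases are contradictions. Hence the product is zero, and on $V_0$ we have $\Phi_v(b)=b+v$ and $\Omega(b)=\operatorname{diag}(e^{b_i})$.

**Step 2: The off-diagonal coordinate.** Changing the sign of the first variable acts on $V$ as a linear involution with fixed space $V_0$. Write points of $V$ as $(b,w)$, where $w\in\mathbb R$ is the coordinate along its $(-1)$-eigenspace. Since $\Phi_v$ commutes with this involution, there is $\chi\in\mathbb R^d$ with

$$\Phi_v(b,w)=(b+v,\;e^{\chi^\top v}w).$$

Put $G(w)=\Omega(0,w)$. Then

$$\Omega(b,w)=D_b\,G(e^{-\chi^\top b}w)\,D_b,\qquad G(0)=I,\qquad G_{12}(w)\ne0\ \text{ for }w\ne0.\tag{9}$$

We use the fact that a finite convex function that is constant on one line is constant on every parallel line. Let $\mathbf e_j$ denote the $j$th unit vector.

Suppose first that $\chi_1\ne0$ and $\chi_2\ne0$. For each $i$, choose $j\in\{1,2\}$ with $j\ne i$. The convex function $\Omega_{ii}$ is constant on the line $r\mapsto(r\mathbf e_j,0)$, and hence on the line $r\mapsto(r\mathbf e_j,w)$. By (9), $G_{ii}(e^{-r\chi_j}w)$ does not depend on $r$. Letting the argument tend to zero gives $G_{ii}(w)=1$.

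The same reasoning applies to the convex function

$$\sum_ib_i-\log\det\Omega(b,w)=-\log\det G(e^{-\chi^\top b}w),$$

and gives $\det G(w)=1$. But $\det G(w)=1-G_{12}(w)^2$, which contradicts (9).

Hence $\chi_1=0$ or $\chi_2=0$. By symmetry, assume that $\chi_1=0$, and fix $w\ne0$. Along the line $r\mapsto(r\mathbf e_1,w)$, the entry $\Omega_{22}$ is constant and $\Omega_{12}=e^{r/2}G_{12}(w)$. The second derivative of $\Omega$ along this line has a zero $(2,2)$ entry and a nonzero $(1,2)$ entry. It is not positive semidefinite, which contradicts (7). ∎
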